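\documentclass[aps,prd,nofootinbib,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Exact particle content and short distance structure of the $T$-vacuum in a radiation dominated universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modak's $(T,R)$ coordinates for the radiation dominated universe lead to a second quantisation of the massless scalar field, whose vacuum is called the $T$-vacuum. In four dimensions it has been studied only for $s$-waves or with approximate modes deep inside the Hubble radius. We construct a complete orthonormal set of exact modes for all angular momenta. In every partial wave the cosmological vacuum contains exactly $(\pi-2)/8\pi^2$ particles per logarithmic interval of frequency. We also find the counting statistics in wide frequency bands and prove that the two quantisations are unitarily inequivalent. The $T$-vacuum is Hadamard inside the Hubble radius, where we obtain its two point function and excess stress tensor in closed form. It is Hadamard nowhere else: outside, a comoving detector registers white noise, whose strength we calculate. For conformal coupling the results extend to every decelerating power law universe.
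\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The particle content of a quantum field depends on the time used to define positive frequency. This fact lies behind particle creation by the expanding universe \cite{parker} and by black holes \cite{hawking}, and behind the Unruh effect \cite{unruh}. Four dimensional examples in which two such definitions can be compared exactly are rare, especially when the field equation does not separate in one of the frames.

Modak \cite{modak1} found that squaring the null coordinates of the radiation dominated universe gives a simple, spherically symmetric metric with a new time $T$. He estimated the number of $T$-particles in the cosmological vacuum, in two dimensions and for $s$-waves in four. The estimates cover a restricted range of frequencies and depend on a cutoff, and the four dimensional one is infrared divergent. The $T$-vacuum was next studied in two dimensions, where it was argued to be Hadamard everywhere \cite{modak2}, and its observers were related to static de Sitter observers \cite{salazar}. The most complete four dimensional treatment known to us is that of Astilla, Modak and Salazar \cite{astilla}. For angular momentum $l>0$ they use unnormalised approximate modes, valid deep inside the Hubble radius, and they leave the exact modes and the renormalisation open.

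In this paper we solve the four dimensional problem exactly. We find the $T$-modes for all $l$, on both sides of the Hubble radius. Our main result is that in every partial wave, and at every frequency $\Omega$, the particle number density in the cosmological vacuum is
\be
\langle n_\Omega\rangle=\frac{\pi-2}{8\pi^2\,\Omega}. \label{main}
\ee
We also find the counting statistics and prove unitary inequivalence. We then sum all partial waves and show that the $T$-vacuum is Hadamard precisely in the sub-Hubble region. The calculation is done for all decelerating power laws at once.

Several ingredients are known. Radar time in cosmology was developed by Dolby and Gull \cite{dolby}. We represent waves by their profiles at null infinity, following Whittaker and Friedlander \cite{whittaker}. This is an established way to define quantum states \cite{dmp}, also with a reparametrised retarded time \cite{rignon}. In two dimensions the $T$-vacuum turns out to be one of Azizi's $\kappa$-vacua, and the squeezing function \eqref{nu} below is equivalent to the Bogolyubov matrix he obtained from Rindler modes \cite{azizi}. We derive it in the form needed to count particles of definite frequency.

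Section II fixes the coordinates. Section III treats two dimensions, and Section IV reduces each four dimensional partial wave to that case. Section V is about the $T$-vacuum itself, and Section VI is a discussion. Three appendices contain the longer calculations.

\section{Power law transformation of cosmological coordinates}

We consider the spatially flat metrics
\be
ds^2=a^2(\eta)\,(d\eta^2-d{\bf x}^2),\qquad a=\frac{\eta^{m-1}}{\lambda},\qquad m>1 .
\ee
Comoving time is $t=\eta^m/\lambda m$, so $a\propto t^{1-1/m}$. Radiation has $m=2$ and dust has $m=3$. With $r=|{\bf x}|$, $u=\eta-r$ and $v=\eta+r$, the transformation of \cite{modak1} is
\be
U(u)=\frac{\sgn(u)\,|u|^m}{\lambda m},\qquad V=U(v),\qquad T=\frac{V+U}{2},\qquad R=\frac{V-U}{2}. \label{UV}
\ee
Region I is $u>0$ and region II is $u<0$. For an event in region I, $U$ and $V$ are the proper times at which the observer at $r=0$ sends a light signal to it and receives the echo. Thus $T$ and $R$ are her radar time and distance \cite{dolby}. This is why we match the exponent in \eqref{UV} to the expansion law.

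For $m=2$ the Hubble parameter is $H=\lambda/\eta^2$, and in region I \cite{modak1}
\be
T=\frac{\eta^2+r^2}{2\lambda},\quad R=ar,\quad
ds^2=\frac{dT^2-dR^2}{1-H^2R^2}-R^2(d\theta^2+\sin^2\theta\, d\phi^2). \label{metric}
\ee
Here $HR=r/\eta$, so regions I and II are the sub-Hubble and super-Hubble regions. In region II the expressions for $T$ and $R$ are interchanged.

The field $\Phi$ is massless and conformally coupled, so $\varphi=a\Phi$ obeys the flat wave equation. For $m=2$ the Ricci scalar vanishes and every coupling gives this equation. If the power law holds only after some time, such as the end of inflation, our formulas are to be restricted to later times.

\section{Particle creation: two dimensional analysis}

\subsection{Bogolyubov coefficients}

One chiral component of the two dimensional field has the expansions
\be
\psi(u)=\int_0^\infty\!\frac{d\omega}{\sqrt{4\pi\omega}}\left(c_\omega e^{-i\omega u}+{\rm h.c.}\right)
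=\int_0^\infty\!\frac{d\Omega}{\sqrt{4\pi\Omega}}\left(b_\Omega e^{-i\Omega U(u)}+{\rm h.c.}\right). \label{exp}
\ee
The $c_\omega$ annihilate the cosmological vacuum $|0_\eta\rangle$, and the $b_\Omega$ annihilate the $T$-vacuum $|0_T\rangle$. Both sets of modes are orthonormal in the reparametrisation invariant product
\be
(\psi_1,\psi_2)=i\int_{-\infty}^\infty du\,(\psi_1^*\,\partial_u\psi_2-\psi_2\,\partial_u\psi_1^*). \label{kg}
\ee
Writing $b_\Omega=\int d\omega\,(\alpha_{\Omega\omega}c_\omega-\beta_{\Omega\omega}c_\omega^\dagger)$ and using that $U$ is odd, we get
\be
\beta_{\Omega\omega}=\frac1{2\pi}\sqrt{\frac\omega\Omega}\int_{-\infty}^\infty\! du\,e^{i\Omega U+i\omega u}
=\frac1\pi\sqrt{\frac\omega\Omega}\int_0^\infty\! du\,\cos(\Omega U+\omega u). \label{beta}
\ee
For $m=2$ this is
\be
\beta_{\Omega\omega}=\frac1\Omega\sqrt{\frac{\lambda\omega}{\pi}}\;g\Big(\omega\sqrt{\frac{\lambda}{\pi\Omega}}\Big),\qquad
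g(y)=\int_0^\infty dx\,\cos\Big(\frac{\pi x^2}{2}+\pi xy\Big).
\ee
Here $g$ is the auxiliary Fresnel function, with $g(0)=1/2$ and $g\sim1/\pi^2y^3$ at infinity. Hence $\int d\omega\,|\beta_{\Omega\omega}|^2$ converges without a cutoff.\footnote{The expression in \cite{modak1} is different. There the integral $\int_{x_0}^\infty x^{s-1}e^{-bx}dx=b^{-s}\Gamma(s,bx_0)$ is evaluated with $x_0$ in place of $bx_0$.} We evaluate it by diagonalising the transformation.

\subsection{Diagonal form}

Put $c=(q+ip)/\sqrt2$ and $b=(Q+iP)/\sqrt2$, so that
\be
\psi=\int_0^\infty\!\frac{d\omega}{\sqrt{2\pi\omega}}\,(q_\omega\cos\omega u+p_\omega\sin\omega u)
=\int_0^\infty\!\frac{d\Omega}{\sqrt{2\pi\Omega}}\,(Q_\Omega\cos\Omega U+P_\Omega\sin\Omega U). \label{quad}
\ee
We use the unitary Mellin transform $q_\omega=(2\pi)^{-1/2}\int dk\,\tilde q(k)\,\omega^{-1/2+ik}$, and likewise for $p,Q,P$. Multiplying the transform by $h(k)$ defines an operator with kernel
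\be
h(\Omega,\Omega')=\frac{1}{\sqrt{\Omega\Omega'}}\int_{-\infty}^\infty\frac{dk}{2\pi}\,h(k)\Big(\frac{\Omega}{\Omega'}\Big)^{ik}. \label{kernel}
\ee
Matching the even and odd parts of \eqref{quad} gives (Appendix \ref{appA})
\be
Q=S^{-1/2}{\cal O}\,q,\qquad P=S^{1/2}{\cal O}\,p . \label{diag}
\ee
Here ${\cal O}$ is a real orthogonal map of the form $\tilde q(k)\mapsto e^{i\vartheta(k)}\sqrt m\,\tilde q(mk)$, and $S$ is multiplication by
\be
s(k)=\frac{\tanh(\pi mk/2)}{\tanh(\pi k/2)},\qquad 1<s\le m .
\ee
The transformation is bounded and has a bounded inverse. The two sets of modes therefore span the same space of finite norm solutions.

\subsection{Particle content}

In $|0_\eta\rangle$ the covariances of $q$ and $p$ are half the identity, and the symmetrised $qp$ covariance vanishes. By \eqref{diag}, $\langle QQ\rangle=S^{-1}/2$ and $\langle PP\rangle=S/2$. Hence $\langle b^\dagger_\Omega b_{\Omega'}\rangle$ is the kernel \eqref{kernel} of
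\be
\nu(k)=\frac{s+s^{-1}-2}{4}=\frac{\sinh^2[\pi(m-1)k/2]}{\sinh\pi k\,\sinh\pi mk}. \label{nu}
\ee
Its diagonal is the number density,
\be
\langle n_\Omega\rangle=\int_0^\infty d\omega\,|\beta_{\Omega\omega}|^2=\frac{N_m}{\Omega},\qquad
N_m=\int_{-\infty}^\infty\frac{dk}{2\pi}\,\nu(k). \label{n}
\ee

For radiation, $4\nu=1/\cosh\pi k-1/(1+\cosh\pi k)$. The integrals
\be
\int_{-\infty}^\infty\frac{e^{iky}\,dk}{\cosh\pi k}=\frac1{\cosh(y/2)},\qquad
\int_{-\infty}^\infty\frac{e^{iky}\,dk}{1+\cosh\pi k}=\frac{2y}{\pi\sinh y}
\ee
then give
\be
\langle b^\dagger_\Omega b_{\Omega'}\rangle=\frac{1}{4\pi(\Omega+\Omega')}-\frac{\sqrt{\Omega\Omega'}\,\ln(\Omega/\Omega')}{2\pi^2(\Omega^2-\Omega'^2)},\qquad
N_2=\frac{\pi-2}{8\pi^2}. \label{N2}
\ee
For dust, $\nu=\sinh\pi k/\sinh3\pi k$ and $N_3=1/(6\sqrt3\,\pi)$.

The inverse problem, considered in \cite{modak2,astilla}, is solved at the same time. The operator ${\cal O}^{-1}S{\cal O}$ multiplies by $s(k/m)$. So in $|0_T\rangle$ the correlations $\langle c^\dagger c\rangle$ and $\langle cc\rangle$ are the kernels of $\nu$ and $(s-s^{-1})/4$, both evaluated at $k/m$. In particular,
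\be
\langle0_T|c_\omega^\dagger c_\omega|0_T\rangle=\frac{mN_m}{\omega}. \label{ninv}
\ee

\subsection{Counting statistics}

Let $\hat N$ count the $T$-particles with $\Omega_1<\Omega<\Omega_2$, and put $L=\ln(\Omega_2/\Omega_1)$. Its mean in $|0_\eta\rangle$ is exactly $N_mL$. In Appendix \ref{appB} we show that, for $0\le z\le1$,
\be
\ln\langle z^{\hat N}\rangle=-L\int_0^\infty\frac{dk}{2\pi}\,\ln\left[1+(1-z^2)\,\nu(k)\right]+O(1), \label{fcs}
\ee
with an error bounded uniformly in $L$ and $z$. For radiation the integral is elementary:
\be
\ln\langle z^{\hat N}\rangle=\frac{L}{4\pi^2}\left[\arccos^2\frac{1+z}{2}+\arccos^2\frac{1-z}{2}-\frac{\pi^2}{4}\right]+O(1). \label{fcs2}
\ee
At $z=0$, \eqref{fcs} gives the probability that the band is empty,
\be
{\rm Prob}(\hat N=0)=e^{O(1)}\Big(\frac{\Omega_1}{\Omega_2}\Big)^{\gamma_m},\qquad
\gamma_m=\frac{(m-1)^2}{24\,m(m+1)} . \label{gamma}
\ee
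The exponent is $1/144$ for radiation and $1/72$ for dust.

\section{Particle creation: four dimensional analysis}

\subsection{Quantum fields in the cosmological frame}

Let $Y_J$ be real orthonormal spherical harmonics, where $J$ stands for $l$ and the azimuthal label. In the plane wave expansion of $\varphi$, write the annihilation operator of momentum $\omega{\bf n}$, with $|{\bf n}|=1$, as $(i/\omega)\sum_Jc_{\omega J}Y_J({\bf n})$. The $c_{\omega J}$ are canonical. If $\psi_J$ is the chiral field \eqref{exp} built from them, the expansion reads
\be
\Phi=-\frac{1}{2\pi a}\sum_J\int d^2n\;Y_J({\bf n})\,\psi_J'(\eta-{\bf n}\cdot{\bf x}). \label{rep}
\ee
Integrating over the azimuth about ${\bf x}$ gives $\Phi=\sum_J\Phi_JY_J(\hat{\bf x})$, with
\begin{align}
\Phi_J&=-\frac1a\int_{-1}^1d\mu\,P_l(\mu)\,\psi_J'(\eta-r\mu)\nonumber\\
&=\frac1{ar}\left[\psi_J(u)-(-1)^l\psi_J(v)-\int_{-1}^1d\mu\,P_l'(\mu)\,\psi_J(\eta-r\mu)\right], \label{partial}
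\end{align}
where $P_l$ is the Legendre polynomial.

Any profile $\psi_J$ gives a solution, because \eqref{rep} is a superposition of plane waves. Moreover, the four dimensional Klein-Gordon product is the sum over $J$ of the products \eqref{kg}, because the modes labelled by $(\omega,J)$ and their conjugates have the same products in both.

\subsection{Quantum fields in the $(T,R)$ frame}

In the metric \eqref{metric} the centrifugal potential is $l(l+1)/[R^2(1-H^2R^2)]$. It depends on $T$ through $H$, so no solution with $l>0$ is exactly proportional to $e^{-i\Omega T}$. We require this time dependence at large distance, as in scattering theory. Taking $\psi_J=e^{-i\Omega U}/\sqrt{4\pi\Omega}$ in \eqref{partial} gives the exact solutions
\be
\Phi_{\Omega J}=\frac{i}{a}\sqrt{\frac{\Omega}{4\pi}}\;Y_J\int_{-1}^1d\mu\,P_l(\mu)\,U'(\eta-r\mu)\,e^{-i\Omega U(\eta-r\mu)} . \label{modes}
\ee
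They are orthonormal by \eqref{kg}. They are complete by \eqref{diag}, whose bounds do not depend on $J$. Three properties identify them as the $T$-modes.

(i) For $l=0$,
\be
\Phi_{\Omega0}=\frac{e^{-i\Omega(T-R)}-e^{-i\Omega(T+R)}}{4\pi\sqrt\Omega\;ar}.
\ee
For radiation, $ar=R$ in region I and $ar=T$ in region II. These are the $s$-waves of \cite{modak1}, in the only combination that is regular at the centre and continuous at $u=0$.

(ii) The function $e^{-i\Omega U(u)}$ has a bounded primitive. One integration by parts therefore shows that the last integral in \eqref{partial} is $O(1/r)$. So, uniformly in time and in both regions,
\be
ar\,\Phi_{\Omega J}=\frac{Y_J\,e^{-i\Omega T}}{\sqrt{4\pi\Omega}}\left[e^{i\Omega R}-(-1)^le^{-i\Omega R}\right]+O(1/r). \label{far}
\ee
No other solution with a bounded profile behaves in this way. Indeed, let $\chi$ be the difference of two such profiles, and compare the bracket in \eqref{partial} at $(u_1,v)$ and $(u_2,v)$ as $v\to\infty$. Written as integrals over $w=\eta-r\mu$, the last terms have weights that differ by $O(1/v)$ in $L^1$. Hence $\chi(u_1)=\chi(u_2)$, and a constant profile gives the zero field.

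(iii) For radiation, in region I, \eqref{metric} turns \eqref{modes} into
\be
\Phi_{\Omega J}=i\sqrt{\frac{\Omega}{4\pi}}\;Y_J\,e^{-i\Omega T}\int_{-1}^1d\mu\,P_l(\mu)\,(1-HR\mu)\,e^{i\Omega R\mu+i\Omega HR^2(1-\mu^2)/2}.
\ee
The integral equals $2i^lj_l(\Omega R)+O(HR+\Omega HR^2)$. At late times, therefore, every static observer finds the normalised Minkowski mode $i^{l+1}\sqrt{\Omega/\pi}\,j_l(\Omega R)Y_Je^{-i\Omega T}$. This recovers the regular approximate modes of \cite{astilla} and supplies their normalisation.

It was inferred in \cite{modak1,astilla}, from the divergence of the potential, that waves with $l>0$ cannot cross the Hubble radius. The solutions \eqref{partial} do cross it. The divergence is the integrable Jacobian $du/dU\propto|U|^{-1/2}$, and it is absent in the coordinate $u$.

\subsection{Particle content and unitary inequivalence}\label{ineq}

Expanding $\Phi$ in the modes \eqref{modes} is the same as expanding every $\psi_J$ in the second form of \eqref{exp}. The four dimensional coefficients are therefore $\beta_{\Omega J,\omega J'}=\delta_{JJ'}\beta_{\Omega\omega}$, and
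\be
\langle0_\eta|b^\dagger_{\Omega J}b_{\Omega J}|0_\eta\rangle=\frac{N_m}{\Omega},\qquad
\langle0_T|c^\dagger_{\omega J}c_{\omega J}|0_T\rangle=\frac{mN_m}{\omega}
\ee
for every $J$. With \eqref{N2}, this proves \eqref{main}. Different partial waves are statistically independent, and each obeys \eqref{fcs}--\eqref{gamma}. The distribution is isotropic about the origin and constant in time, in contrast to the approximate result of \cite{astilla}.

We now prove that the two Fock representations are inequivalent. The correlation $\langle\psi'(u_1)\psi'(u_2)\rangle$ equals $-1/[4\pi(u_1-u_2-i0)^2]$ in $|0_\eta\rangle$, and the same formula holds in the variable $U$ in $|0_T\rangle$. The excess in $|0_T\rangle$ is
\be
\Delta(u_1,u_2)=-\frac1{4\pi}\,\partial_1\partial_2\ln\frac{U(u_1)-U(u_2)}{u_1-u_2}. \label{Dlog}
\ee
When $u_1$ and $u_2$ have the same sign, with $y=\ln(u_1/u_2)$,
\be
\Delta=\frac{1}{16\pi u_1u_2}\left[\frac{1}{\sinh^2(y/2)}-\frac{m^2}{\sinh^2(my/2)}\right]. \label{D}
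\ee
This is smooth, and it is positive because $\sinh mx>m\sinh x$ for $x>0$.

Take a smooth nonzero $h\ge0$ with compact support in $(0,\infty)$, and define
\be
X_\sigma=\int du\,h(\sigma u)\,\psi_0'(u)=-\sqrt\pi\int dt\,h(\sigma\eta)\,\Phi(t,{\bf 0}).
\ee
In either Fock space, the one particle wave function of $X_\sigma|0\rangle$ is a unitary dilation of that of $X_1|0\rangle$. Its squared norm, $d_\eta$ or $d_T$, is thus independent of $\sigma$, and it tends weakly to zero as $\sigma\to0$. Taking matrix elements between coherent states, we see that $e^{iX_\sigma}$ tends weakly to the number $e^{-d_\eta/2}$ in one space and to $e^{-d_T/2}$ in the other. These numbers differ, since $d_T-d_\eta=\iint h(u_1)h(u_2)\Delta\,du_1du_2>0$.

A bounded operator $M$ intertwining the representations must then obey $e^{-d_\eta/2}M=e^{-d_T/2}M$, so $M=0$. The argument uses only the $s$-wave at late times. It holds however the higher partial waves are quantised.

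\section{The $T$-vacuum in four dimensions}

Let $\Delta W$ be the two point function of $\Phi$ in $|0_T\rangle$ minus that in $|0_\eta\rangle$. It is a well defined distribution, since by \eqref{diag} the variance of a smeared field in $|0_T\rangle$ is at most $m$ times its variance in $|0_\eta\rangle$. Completeness of the $Y_J$ lets us sum the partial waves in \eqref{rep}:
\be
\Delta W(x_1,x_2)=\frac{1}{4\pi^2a_1a_2}\int d^2n\;\Delta(\eta_1-{\bf n}\cdot{\bf x}_1,\;\eta_2-{\bf n}\cdot{\bf x}_2). \label{DW}
\ee
The cosmological vacuum is Hadamard. So the $T$-vacuum is Hadamard near a point $x$ exactly when $\Delta W$ is smooth near $(x,x)$ \cite{kay}.

\subsection{Region I (sub-Hubble)}

Here $\eta-{\bf n}\cdot{\bf x}>0$ for every ${\bf n}$. Thus \eqref{D} applies, $\Delta W$ is smooth, and the state is Hadamard. For radiation, $\Delta=1/[4\pi(u_1+u_2)^2]$. The integral
\be
\int\frac{d^2n}{(\eta-{\bf n}\cdot{\bf x})^2}=\frac{4\pi}{\tau^2},\qquad \tau^2=\eta^2-r^2, \label{sphere}
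\ee
then gives the full two point function,
\be
W_T=\frac{1}{4\pi^2a_1a_2}\left[\frac{1}{|{\bf x}_1-{\bf x}_2|^2-(\eta_1-\eta_2-i0)^2}-\frac{1}{|{\bf x}_1+{\bf x}_2|^2-(\eta_1+\eta_2)^2}\right].
\ee
It is that of the cosmological vacuum minus a single image at $(-\eta_2,-{\bf x}_2)$.

For every $m$, the function $\Delta$ is homogeneous of degree $-2$. The integral over null directions in \eqref{DW} is therefore invariant under Lorentz transformations of $(\eta,{\bf x})$, which are conformal symmetries of region I. Any point of region I can be boosted to $r=0$, where only the $s$-wave contributes. Hence ours is the only extension of the $s$-wave two point function to region I that has this symmetry. On the central worldline $W_T=-1/[4\pi^2(t_1-t_2-i0)^2]$, so a detector there responds exactly as an inertial detector in the Minkowski vacuum.

To find the stress tensor we expand \eqref{D}:
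\be
\Delta=\frac{C_0-C_2\,y^2+O(y^4)}{u_1u_2},\qquad C_0=\frac{m^2-1}{48\pi},\qquad C_2=\frac{m^4-1}{960\pi}. \label{Dexp}
\ee
For conformal coupling,
\be
a^2T_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi-\tfrac12\eta_{\mu\nu}(\partial\varphi)^2-\tfrac16(\partial_\mu\partial_\nu-\eta_{\mu\nu}\Box)\varphi^2 ,
\ee
and the renormalisation terms cancel in the difference between two states. In \eqref{DW} each derivative brings down the null covector $\ell_\mu=(1,-{\bf n})$, so the terms with $\eta_{\mu\nu}$ vanish. The others give $\ell_\mu\ell_\nu$ times
\be
\partial_1\partial_2\Delta\big|_{u_1=u_2=u}-\frac16\frac{d^2}{du^2}\Delta(u,u)=\frac{(C_0+2C_2)-C_0}{u^4}=\frac{2C_2}{u^4}.
\ee
Differentiating \eqref{sphere} twice gives $\int d^2n\,\ell_\mu\ell_\nu/(\ell\cdot x)^4=(4\pi/3\tau^4)(4x_\mu x_\nu/\tau^2-\eta_{\mu\nu})$. Therefore
\be
\langle T_{\mu\nu}\rangle_T-\langle T_{\mu\nu}\rangle_\eta=\frac\rho3\,(4e_\mu e_\nu-g_{\mu\nu}),\qquad
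\rho=\frac{m^4-1}{480\pi^2a^4\tau^4}, \label{stress}
\ee
where $e^\mu$ is the unit vector along $\eta\,\partial_\eta+r\,\partial_r$. For radiation,
\be
\rho=\frac{H^4}{32\pi^2(1-H^2R^2)^2},\qquad
\langle\Phi^2\rangle_T-\langle\Phi^2\rangle_\eta=\frac{H^2}{16\pi^2(1-H^2R^2)} .
\ee
The excess is a radiation fluid streaming outwards with speed $r/\eta$. As a check, the cosmological vacuum is known to be thermal along this flow, with local temperature $\Theta=1/(2\pi a\tau)$ \cite{candelas}. Our $\rho$ is the difference of the black body densities at $m\Theta$ and $\Theta$.

The excess diverges at $u=0$. So does the two dimensional excess flux $\Delta(u,u)=C_0/u^2$. Contrary to \cite{modak2}, the state is therefore not everywhere Hadamard even in two dimensions.

\subsection{Region II (super-Hubble)}

In four dimensions the singularity is not confined to $u=0$, because at any point with $r>\eta$ there is a circle of directions with $\eta-{\bf n}\cdot{\bf x}=0$. Put both points on the comoving worldline of radius $r$, with $\eta_1,\eta_2<r$. After smearing in time, \eqref{DW} is continuous in the spatial points, so this restriction is legitimate. It gives
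\be
a_1a_2\,\Delta W=\frac1{2\pi r}\int_{-r}^rdw\,\Delta(\eta_1-w,\eta_2-w).
\ee
For $|w|>r$ the two arguments have the same sign. By \eqref{D}, the integrand there is smooth and is $O(w^{-2})$ together with its derivatives. Extending the integral to the whole line thus changes it by a smooth function. In Appendix \ref{appC} we show that
\be
\int_{-\infty}^\infty dw\,\Delta(\eta_1-w,\eta_2-w)=\pi mN_m\,\delta(\eta_1-\eta_2). \label{contact}
\ee
In terms of proper time, therefore,
\be
\Delta W=\frac{mN_m}{2ar}\,\delta(t_1-t_2)+\text{smooth}. \label{white}
\ee
So the Hadamard condition fails at every point of region II. The set where it holds is open, so it also fails on $u=0$. \emph{The $T$-vacuum is Hadamard in region I and nowhere else.}

The delta function is white noise. A comoving detector with gap $E$, switched on by a smooth function $\chi$ of compact support in region II, has response ${\cal F}(E)=\iint dt_1dt_2\,\chi(t_1)\chi(t_2)e^{-iE(t_1-t_2)}W_T$. The contributions of the cosmological vacuum and of the smooth term vanish as $E\to+\infty$. For radiation we are left with
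\be
\lim_{E\to+\infty}{\cal F}(E)=\frac{\pi-2}{8\pi^2}\int dt\,\frac{\chi^2(t)}{a(t)\,r}.
\ee

\subsection{A Hadamard version of the state}

The singularity can be removed without losing the particle creation. Fix any $u_0>0$. In \eqref{modes}, replace $U$ by a smooth function $\hat U$ that has $\hat U'>0$ and equals $U$ for $|u|\ge u_0$. Then \eqref{Dlog} is smooth on the whole plane, so by \eqref{DW} the new vacuum is Hadamard everywhere. It coincides with the $T$-vacuum for $\eta-r>u_0$. The proof of inequivalence in Section \ref{ineq} still applies, since it uses only large $u$.

By the first form of \eqref{beta}, $\sqrt{\Omega\langle n_\Omega\rangle}$ is a seminorm of the function $e^{i\Omega U}$, and this seminorm is dominated by the Sobolev $H^1$ norm. The difference $e^{i\Omega\hat U}-e^{i\Omega U}$ has $H^1$ norm $O(\Omega)$ as $\Omega\to0$. The triangle inequality then gives $\Omega\langle n_\Omega\rangle=N_m+O(\Omega)$ for every choice of $\hat U$.

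\section{Discussion and future outlook}

We have compared the cosmological and $(T,R)$ quantisations exactly, in four dimensions and for all angular momenta. The spectrum is scale invariant and does not involve $\lambda$, which is the only place where the inflationary scale enters the model of \cite{modak1}. It is the same in every partial wave, so the sum over all of them is infinite. Local quantities such as \eqref{stress} are nevertheless finite inside the Hubble radius.

The failure of the Hadamard condition outside that radius matters for the cosmological applications suggested in \cite{modak2,astilla}. Such applications should either be restricted to region I or use the smoothed state.

Our particle numbers count quanta of the global modes \eqref{modes}, which for $l>0$ are singled out by the asymptotic condition \eqref{far}. They are not the click rates of a detector carried along $R={\rm const}$, whose proper time agrees with $T$ only asymptotically. That response, the back reaction of \eqref{stress}, and minimally coupled fields with $m\ne2$ remain to be studied.

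\appendix

\section{Derivation of \eqref{diag}}\label{appA}

The relation is linear, so it is enough to derive it for real classical coefficients $q,p\in C_c^\infty(0,\infty)$, which are dense. For $u>0$,
\be
\int_0^\infty d\omega\,\omega^{ik}e^{-\omega(\epsilon\mp iu)}=\Gamma(1+ik)\,(\epsilon\mp iu)^{-1-ik}.
\ee
This is polynomially bounded in $k$, uniformly as $\epsilon\to0$. We differentiate the even and odd parts of \eqref{quad}, insert the Mellin transforms and let $\epsilon\to0$:
\begin{align}
u\,\partial_u\psi_{\rm even}&=-\frac1{2\pi}\int dk\,\tilde q(k)\,\Gamma(1+ik)\cosh\frac{\pi k}2\;u^{-ik},\\
u\,\partial_u\psi_{\rm odd}&=-\frac i{2\pi}\int dk\,\tilde p(k)\,\Gamma(1+ik)\sinh\frac{\pi k}2\;u^{-ik}.
\end{align}
The same formulas hold with $U,\tilde Q,\tilde P$. Since $u\,\partial_u=mU\partial_U$ and $U^{-ik}=(\lambda m)^{ik}u^{-imk}$, the derivatives of the two expansions agree for $u\neq0$ if
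\be
\tilde Q(k)=G(k)\,\frac{\cosh(\pi mk/2)}{\cosh(\pi k/2)}\,\tilde q(mk),\qquad
\tilde P(k)=G(k)\,\frac{\sinh(\pi mk/2)}{\sinh(\pi k/2)}\,\tilde p(mk), \label{QP}
\ee
where $G(k)=(\lambda m)^{-ik}\,\Gamma(1+imk)/\Gamma(1+ik)$.

These $\tilde Q,\tilde P$ are analytic and rapidly decreasing in a strip about the real axis. So $\Omega^{1/2}Q_\Omega$ and $\Omega^{1/2}P_\Omega$ decay like powers at $0$ and $\infty$, and the second integral in \eqref{quad} converges absolutely. Both expansions are then continuous and vanish at infinity. Having the same derivative for $u\ne0$, they are equal.

Finally, $|\Gamma(1+ik)|^2=\pi k/\sinh\pi k$ gives $|G|^2=m\sinh\pi k/\sinh\pi mk$. The two multipliers in \eqref{QP} thus have moduli $\sqrt{m/s}$ and $\sqrt{ms}$, and a common phase $\vartheta=\arg G$, which is odd in $k$. This is \eqref{diag}.

\section{Derivation of \eqref{fcs}--\eqref{gamma}}\label{appB}

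For one oscillator, the Weyl symbol of $z^{\hat N}$ is $\frac{2}{1+z}\exp[-\frac{1-z}{1+z}(Q^2+P^2)]$. Averaging over the Gaussian Wigner function gives
\be
\ln\langle z^{\hat N}\rangle=-\frac12\sum_\pm\tr f(\Pi A_\pm\Pi),\qquad
A_\pm=S^{\pm1}-1,\qquad f(x)=\ln\Big(1+\frac{1-z}{2}\,x\Big),
\ee
where $\Pi$ projects on the counted modes. This holds first for finitely many real modes. It extends to the whole band because $\Pi A_\pm\Pi$ has a definite sign and a finite trace.

We estimate the trace by the argument of Laptev and Safarov \cite{laptev}. Let $A=A_\pm$, and let $\xi_j$ be an orthonormal eigenbasis of $\Pi A\Pi$ in the band, with eigenvalues $x_j$. We have $A\ge-1$, and $|f''|\le1$ on $[-1,\infty)$. Taylor's theorem about $x_j=\langle\xi_j,A\xi_j\rangle$ gives
\be
|\langle\xi_j,f(A)\xi_j\rangle-f(x_j)|\le\tfrac12\|(A-x_j)\xi_j\|^2=\tfrac12\|(1-\Pi)A\xi_j\|^2 .
\ee
In the variable $\ln\Omega$, the operator $A$ is convolution with a Schwartz function $\check A$. Summing over $j$,
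\be
\left|\,L\int_{-\infty}^\infty\frac{dk}{2\pi}\,f(s^{\pm1}-1)-\tr f(\Pi A\Pi)\right|\le\frac12\int dy\,|y|\,|\check A(y)|^2<\infty .
\ee
Since $f(s-1)+f(s^{-1}-1)=\ln[1+(1-z^2)\nu]$, this proves \eqref{fcs}.

For $m=2$, with $C=\cosh\pi k$,
\be
1+(1-z^2)\nu=\frac{\left(C+\frac{1+z}2\right)\left(C+\frac{1-z}2\right)}{C\,(C+1)} .
\ee
Equation \eqref{fcs2} follows from
\be
\int_0^\infty dx\,\ln\frac{\cosh x+\cos\theta_1}{\cosh x+\cos\theta_2}=\frac{\theta_2^2-\theta_1^2}{2},\qquad 0\le\theta_1,\theta_2<\pi,
\ee
which is checked by differentiating in $\theta_1$. For general $m$ and $k>0$,
\be
1+\nu=\frac{(1-e^{-\pi(m+1)k})^2}{(1-e^{-2\pi k})(1-e^{-2\pi mk})},
\ee
and $\int_0^\infty dk\,\ln(1-e^{-ck})=-\pi^2/6c$ gives \eqref{gamma}.

\section{Derivation of \eqref{contact}}\label{appC}

Smear both times with a real test function $\chi$, and put $\hat\chi(\omega)=\int d\eta\,\chi(\eta)e^{i\omega\eta}$. By \eqref{exp}, the smeared integrand of \eqref{contact} is
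\be
\frac1{4\pi}\int_0^\infty\!\!\int_0^\infty d\omega\,d\omega'\left[K\,\hat\chi(\omega)\hat\chi^*(\omega')e^{-i(\omega-\omega')w}-\tilde K\,\hat\chi^*(\omega)\hat\chi^*(\omega')e^{i(\omega+\omega')w}\right]+{\rm c.c.},
\ee
where $K=\sqrt{\omega\omega'}\langle c_\omega^\dagger c_{\omega'}\rangle_T$ and $\tilde K=\sqrt{\omega\omega'}\langle c_\omega c_{\omega'}\rangle_T$. By \eqref{kernel}, both are bounded continuous functions of $\omega/\omega'$. By \eqref{ninv}, $K=mN_m$ on the diagonal.

The expression is $O(w^{-2})$, so we may integrate it with the weight $e^{-\epsilon^2w^2}$ and then let $\epsilon\to0$. The $\tilde K$ term is $O(\epsilon)$, because both frequencies are positive. The $K$ term and its conjugate tend to
\be
mN_m\int_0^\infty d\omega\,|\hat\chi|^2=\pi mN_m\int d\eta\,\chi^2 .
\ee
As $\Delta$ is symmetric, this proves \eqref{contact}.

For $m=2$ there is a check that does not use the Mellin transform. Put $u_{1,2}=w\pm d/2$ in \eqref{Dlog}, so that $\partial_1\partial_2=\frac14\partial_w^2-\partial_d^2$. The first term integrates to zero. In the second we may subtract $\ln U'(w)$ from the logarithm, which then vanishes for $|w|>|d|/2$. With $y=2w/|d|$,
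\be
\int dw\,\Delta=\frac{1}{4\pi}\,\partial_d^2\left[\,|d|\int_0^1dy\,\ln\frac{1+y^2}{2y}\right]=\frac{\pi-2}{4\pi}\,\delta(d).
\ee
This equals $2\pi N_2\,\delta(d)$, and so confirms the constant in \eqref{main} independently.

\end{document}
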